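\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\bn}{bn}

\begin{document}
\title{Planar open books on the three-sphere from a chain of five unknots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lekili's theorem determining the support genus, binding
number and support norm of every overtwisted contact structure on $S^3$. We use
open books with four binding components whose surgery diagram is a linear chain
of five unknots, so that four blow-downs identify the manifold. Their $d_3$
invariants are read off from a $3\times 3$ matrix, by a closed formula which
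holds for every planar open book on $S^3$. The same formula gives the lower
bounds for planar pages.
\end{abstract}
\maketitle

\section{Introduction}

Let $Y$ be a closed oriented $3$--manifold. An open book on $Y$ is described by a
pair $(S,\phi)$, where the \emph{page} $S$ is a compact oriented surface and the
\emph{monodromy} $\phi$ is a diffeomorphism of $S$ fixing $\partial S$ pointwise.
It \emph{supports} a contact structure $\xi$ if $\xi=\ker\alpha$ for a contact
form with $\alpha>0$ along the binding and $d\alpha>0$ on the pages. Each open
book supports exactly one contact structure up to isotopy, and every contact
structure arises in this way \cite{TW,G}.

Etnyre \cite{Et} showed that planar pages suffice for overtwisted structures.
To measure how small a page can be, Etnyre and Ozbagci \cite{EO} introduced three
minima over the open books supporting $\xi$. The \emph{support norm} $\sn(\xi)$
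is the least value of $-\chi(S)$. The \emph{support genus} $\sg(\xi)$ is the
least genus of $S$. The \emph{binding number} $\bn(\xi)$ is the least number of
boundary components of a page of genus $\sg(\xi)$.

By Eliashberg's work \cite{E1,E2}, $S^3$ carries one tight contact structure,
which has $d_3=-\frac12$, and one overtwisted structure $\xi_n$ with $d_3=n$ for
each $n\in\Z+\frac12$. The tight structure is supported by the open book with
disk pages. The others are the subject of the following result.

\begin{theorem}[Lekili {\cite[Theorem 1.1]{L}}]\label{main}
For every $n\in\Z+\frac12$ we have $\sg(\xi_n)=0$, and
\[
\bigl(\bn(\xi_n),\sn(\xi_n)\bigr)=
\begin{cases}
(2,0)&\text{if } n=\frac12,\\
(3,1)&\text{if } n=-\frac12 \text{ or } n=\frac32,\\
(4,2)&\text{otherwise.}
\end{cases}
\]
\end{theorem}

Etnyre and Ozbagci had found the three exceptional binding numbers, and had shown
that $4\le\bn(\xi_n)\le 6$ in all other cases \cite[Lemma 5.5]{EO}. Lekili
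reached four binding components with a family of surgeries on closed
three-braids, indexed by an integer $p$. He identified the manifolds by Kirby
moves on these links, and computed $d_3$ from an intersection matrix of size
$|p|+4$.

We keep his plan: one family of monodromies realizes every second value of $d_3$,
and the inverse monodromies realize the rest. We also treat genus one pages
essentially as he does. The proof becomes shorter for two reasons.
\begin{itemize}
\item We use a different family, whose surgery diagram is the linear chain
$(-2,-1,-3,-\frac1k,1)$. Recognizing $S^3$ is then a line of arithmetic.
\item In the usual formula for $d_3$, the terms that depend on the length of the
factorization cancel when the page is planar. What remains involves a matrix with
one row for each hole (Proposition \ref{formula}). This handles our family, and
it also replaces the contact surgery computations of \cite{EO} for smaller pages.
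\end{itemize}

The second point has several precursors. The entries of the matrix are the
multiplicities of Plamenevskaya and Van Horn-Morris \cite{PV}. For products of
right-handed twists, the description we use of the intersection form and Chern
class is given by Ghiggini, Golla and Plamenevskaya \cite[Section 2]{GGP}. Durst
and Kegel \cite{DK} compute $d_3$ for pages of any genus, from a larger matrix
that depends on the factorization. For a different topological classification of
the open books on $S^3$ with three-holed sphere pages, see \cite{Ro}.

Our conventions are as follows. The right-handed Dehn twist about a curve $C$ is
$\tau_C$. We write $Y(\phi)$ for the manifold of the open book $(S,\phi)$, and
$d_3(\phi)$ for the invariant of the supported contact structure. The surface
$D_m$ is the disk $D^2$ with $m$ small holes, centred at points $x_1,\dots,x_m$
from left to right on the horizontal diameter. Figure \ref{page} names five
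curves on $D_3$. We also use $a,b,e$ on $D_2$, and $a$ on $D_1$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.7]
\draw[thick] (0,0) circle (2.7);
\foreach \x/\l in {-1.4/a,0/b,1.4/c}{
  \filldraw[fill=gray!40,thick] (\x,0) circle (0.14);
  \draw (\x,0) circle (0.32);
  \node at (\x,0.62) {$\l$};}
\draw (-0.7,0) circle (1.4); \node at (-1.1,1.68) {$e$};
\draw (0.7,0) circle (1.4);  \node at (1.1,1.72) {$f$};
\end{tikzpicture}
\caption{The page $D_3$, a four-holed sphere}
\label{page}
\end{figure}

\section{The topology of planar open books}

\subsection{Planar open books and surgery on chains}

We write $(r_1,\dots,r_l)$ for the result of surgery on a linear chain of $l$
unknots with these coefficients, where $\infty$ means that no surgery is done. A
component with coefficient $\varepsilon=\pm1$ can be blown down. This deletes it
from the chain and subtracts $\varepsilon$ from the coefficient of each
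neighbour. For this move and for the slam-dunk, see \cite[Section 5.3]{GS}.

\begin{proposition}\label{chain}
On $D_3$ we have
$Y(\tau_a^p\tau_b^q\tau_c^t\tau_e^r\tau_f^k)=(p,-\frac1r,q,-\frac1k,t)$.
Likewise $Y(\tau_a^p\tau_b^q\tau_e^r)=(p,-\frac1r,q)$ on $D_2$, and
$Y(\tau_a^p)=(p)$ on $D_1$.
\end{proposition}

\begin{proof}
Write $S^3=(D^2\times S^1)\cup(\partial D^2\times D^2)$ and let
$U_i=\{x_i\}\times S^1$. Zero surgery on all the $U_i$ gives the open book
$(D_m,\mathrm{id})$. Composing a monodromy with $\tau_C^{\,j}$ amounts to
$-1/j$ surgery on a copy of $C$ in a page, relative to the page framing. Here the
page framing is the zero framing, since $C$ bounds a disk in
$D^2\times\{\mathrm{pt}\}$.

The curves $a,b,c$ are meridians of $U_1,U_2,U_3$. Slam-dunks remove them and
give the $U_i$ the coefficients $p,q,t$. It remains to see that
$U_1,e,U_2,f,U_3$ is a linear chain. Let $I_i$ be the segment running vertically
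upwards from $x_i$ to $\partial D^2$. Then $U_i$ bounds the annulus
$I_i\times S^1$ capped off by a disk $\{\mathrm{pt}\}\times D^2$. The curves $e$
and $f$ bound disks in two different pages. Among these five disks, consecutive
ones meet in a single clasp and all other pairs are disjoint, as required. For
$D_2$ and $D_1$, omit the curves that are absent.
\end{proof}

\subsection{Planar open books and the $d_3$ invariant}

We start from the standard formula \cite[Section 3]{EO}, which extends that of
\cite{DGS}. Let $\phi=\tau_{C_1}^{s_1}\cdots\tau_{C_N}^{s_N}$, where $s_i=\pm1$
and the $C_i$ are homologically non-trivial oriented curves on a page $S$.
Attach $2$--handles to $S\times D^2$ along copies of the $C_i$ in successive
pages, with framings $-s_i$ relative to the page. The resulting manifold $W$ has
boundary $Y(\phi)$. If $Y(\phi)=S^3$, then
\begin{equation}\label{EOformula}
d_3(\phi)=\tfrac14\bigl(c(W)^2-3\sigma(W)-2\chi(W)\bigr)+\nu .
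\end{equation}
Here $\nu$ is the number of negative $s_i$, and $c(W)\in H^2(W)$ is represented
by the cochain whose value on the $i$th handle is the winding number of $C_i$
with respect to a trivialization of $TS$. Any trivialization may be used, because
changing it alters the cochain by a coboundary.

Now let $S=D_m$, and let the column vector $v_i\in\{0,1\}^m$ record the holes
enclosed by $C_i$. Put
\[
Q=\sum_i s_i\,v_iv_i^T,\qquad \delta=\sum_i s_i\,v_i .
\]
Thus $Q_{jl}$ is the signed number of twists enclosing both hole $j$ and hole
$l$, and $\delta$ is the diagonal of $Q$.

\begin{proposition}\label{formula}
If $(D_m,\phi)$ is an open book on $S^3$, then $\det Q=\pm1$ and
\begin{equation}\label{d3}
d_3(\phi)=\tfrac14\bigl(\delta^TQ^{-1}\delta-3\sigma(Q)+2m-2\bigr).
\end{equation}
Moreover, $(D_m,\phi^{-1})$ is also an open book on $S^3$, and
\begin{equation}\label{mirror}
d_3(\phi^{-1})=m-1-d_3(\phi).
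\end{equation}
\end{proposition}

\begin{proof}
Let $V$ be the $m\times N$ matrix with columns $v_i$, let
$E=\mathrm{diag}(s_1,\dots,s_N)$, and let $\mathbf 1=(1,\dots,1)^T$. Then
$Q=VEV^T$ and $\delta=VE\mathbf 1$.

Orient every $C_i$ counterclockwise. The boundary map from the $2$--handles of
$W$ to its $1$--handles is then $V$, so $H_2(W)=\ker V\subset\Z^N$. Filling in
the holes embeds $W$ in the manifold obtained from $D^2\times D^2$ by attaching
the same $2$--handles. There the $C_i$ form an unlink with framings $-s_i$, so
the intersection form $Q_W$ is the restriction of $-E$ to $\ker V$. Each $C_i$
has winding number $1$ in the plane, so $c(W)$ is the restriction of the
functional $x\mapsto\mathbf 1^Tx$.

Since $\partial W=S^3$ and $W$ has only handles of index at most two, $H_1(W)=0$
and $Q_W$ is unimodular. Hence $V$ is onto, and $\ker V$ is an orthogonal summand
of the lattice $(\Z^N,E)$. A vector $x$ lies in its orthogonal complement exactly
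when the functional $(Ex)^T$ vanishes on $\ker V$, that is, when $x=EV^Ty$ for a
unique $y\in\Z^m$. In the coordinate $y$, the form $E$ becomes $Q$ and the
functional $\mathbf 1^T$ becomes $\delta^T$. We obtain an orthogonal splitting of
lattices with functionals,
\[
(\Z^N,\,E,\,\mathbf 1)\;\cong\;\bigl(H_2(W),\,-Q_W,\,c(W)\bigr)\oplus(\Z^m,\,Q,\,\delta).
\]
In particular $\det Q=\pm1$. On the left, both the signature and the square
$\mathbf 1^TE^{-1}\mathbf 1$ of the functional equal $s=\sum s_i$. Therefore
\[
\sigma(W)=\sigma(Q)-s,\qquad c(W)^2=\delta^TQ^{-1}\delta-s .
\]
Substitute these into \eqref{EOformula}, together with $\chi(W)=1-m+N$ and
$\nu=(N-s)/2$. The terms in $N$ and $s$ cancel, leaving \eqref{d3}.

Finally, inverting $\phi$ reverses the orientation of $Y(\phi)$, which is
therefore still $S^3$. It replaces $(Q,\delta)$ by $(-Q,-\delta)$, so
\eqref{mirror} follows from \eqref{d3}.
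\end{proof}

Equation \eqref{mirror} is the planar case of Rudolph's formula for the mirror
image of a fibred link \cite{Ru}.

\subsection{Small open books on the three-sphere}

\emph{Proof of Theorem \ref{main}.} By Eliashberg's classification, a contact
structure on $S^3$ with $d_3=n\neq-\frac12$ is $\xi_n$. So we will need to check
overtwistedness only once, for $n=-\frac12$.

\medskip\noindent\textbf{Four binding components.} For $k\in\Z$, consider the
monodromy
\[
\phi_k=\tau_a^{-2}\,\tau_b^{-3}\,\tau_c\,\tau_e\,\tau_f^{\,k}
\]
on $D_3$. Proposition \ref{chain} and four blow-downs give
\[
Y(\phi_k)=(-2,-1,-3,-\tfrac1k,1)=(-1,-2,-\tfrac1k,1)=(-1,-\tfrac1k,1)
=(1-\tfrac1k,1)=(-\tfrac1k)=S^3 .
\]
Counting twists around the holes, we find
\[
Q=\begin{pmatrix}-1&1&0\\ 1&k-2&k\\ 0&k&k+1\end{pmatrix},\qquad
\delta=\begin{pmatrix}-1\\ k-2\\ k+1\end{pmatrix}
=Q\begin{pmatrix}3k+4\\ 3k+3\\ 1-3k\end{pmatrix}.
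\]
Hence $\delta^TQ^{-1}\delta=-8k-9$. Since $\det Q=1$ and $Q_{11}<0$, exactly two
eigenvalues of $Q$ are negative, so $\sigma(Q)=-1$. By Proposition \ref{formula},
\[
d_3(\phi_k)=-2k-\tfrac12,\qquad d_3(\phi_k^{-1})=2k+\tfrac52 .
\]
These values exhaust $\Z+\frac12$. Thus every $\xi_n$ with $n\ne-\frac12$ is
supported by a planar open book with four binding components.

\medskip\noindent\textbf{Smaller pages.} A page with $-\chi\le1$ is a disk, an
annulus, a three-holed sphere or a one-holed torus. We determine what each of
them can support on $S^3$.

\begin{itemize}
\item \emph{The disk} supports only the tight structure.

\item \emph{The annulus.} Here $\phi=\tau_a^p$ and $Y(\phi)=(p)$, which is $S^3$
exactly when $p=\pm1$. For $p=1$ we have the positive stabilization of the disk,
which supports the tight structure. For $p=-1$, equation \eqref{d3} gives
$d_3=\frac12$, so we obtain $\xi_{1/2}$.

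\item \emph{The three-holed sphere.} Every monodromy has the form
$\phi=\tau_a^p\tau_b^q\tau_e^r$. Its mapping torus is $D_2\times S^1$, and
killing the class of the circle factor maps $\pi_1(Y(\phi))$ onto
\[
\langle x,y,z\mid x^p,\ y^q,\ z^r,\ xyz\rangle .
\]
If $|p|,|q|,|r|\ge2$, this is the rotation group of a spherical, Euclidean or
hyperbolic triangle, and it is non-trivial. Replacing a zero exponent by $2$
only passes to a quotient. So $Y(\phi)=S^3$ forces one of the exponents to be
$\pm1$.

After permuting the boundary components and possibly inverting $\phi$, we may
assume that $r=1$. With $u=p+1$ and $v=q+1$,
\[
Q=\begin{pmatrix}u&1\\1&v\end{pmatrix},\qquad
\delta^TQ^{-1}\delta=\frac{uv(u+v-2)}{uv-1}.
\]
The condition $\det Q=\pm1$ says that $uv\in\{0,2\}$, which leaves three cases:
\[
\begin{array}{c|ccc}
 &\delta^TQ^{-1}\delta&\sigma(Q)&d_3(\phi)\\ \hline
uv=0&0&0&1/2\\
\{u,v\}=\{1,2\}&2&2&-1/2\\
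\{u,v\}=\{-1,-2\}&-10&-2&-1/2
\end{array}
\]
By \eqref{mirror}, the inverses have $d_3=\frac12$ or $\frac32$. So only the
values $-\frac12,\frac12,\frac32$ can occur.

The last row is realized by $\psi=\tau_a^{-2}\tau_b^{-3}\tau_e$, because
$Y(\psi)=(-2,-1,-3)=(-1,-2)=(-1)=S^3$. The segment joining the two holes misses
$e$, so $\psi$ sends it strictly to the left at its endpoints. An open book with
such an arc supports an overtwisted structure \cite[Theorem 1.1]{HKM}. Hence
$\psi$ supports $\xi_{-1/2}$, and $\psi^{-1}$ supports $\xi_{3/2}$.

\item \emph{The one-holed torus.} A fibred knot of genus one in $S^3$ is a
trefoil or the figure-eight knot \cite{BZ,GA}. So the monodromy is
$\tau_{C_1}^{\pm1}\tau_{C_2}^{\pm1}$ for two curves meeting once. Then
$H_2(W)=0$ and $\chi(W)=1$, and \eqref{EOformula} gives
$d_3=\nu-\frac12\in\{-\frac12,\frac12,\frac32\}$.
\end{itemize}

Consequently, the least value of $-\chi$ among pages supporting $\xi_n$ is $0$
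for $n=\frac12$, is $1$ for $n=-\frac12$ and $n=\frac32$, and is $2$ otherwise.
In each case a planar page attains it. A planar page has $2-\chi$ boundary
components, so $\sg(\xi_n)=0$ and $\bn(\xi_n)=\sn(\xi_n)+2$. \qed

\begin{remark}
The open book $\phi_0$ is a positive stabilization of $\psi$. The blow-downs
above show that in $Y(\phi_0)$ the curve $f$ is an unknot with page framing zero,
so $\phi_k$ arises from $\phi_0$ by Stallings twists \cite{St}. The effect of
such twists on the homotopy class of the plane field was studied by Neumann and
Rudolph \cite[Section 7]{NR}.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BZ} G. Burde, H. Zieschang, \textsl{Neuwirthsche Knoten und
Fl\"achenabbildungen}, Abh. Math. Sem. Univ. Hamburg \textbf{31} (1967) 239--246.
\bibitem{DGS} F. Ding, H. Geiges, A. Stipsicz, \textsl{Surgery diagrams for
contact $3$-manifolds}, Turkish J. Math. \textbf{28} (2004) 41--74.
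\bibitem{DK} S. Durst, M. Kegel, \textsl{Computing rotation numbers in open
books}, J. G\"okova Geom. Topol. \textbf{12} (2018) 71--92.
\bibitem{E1} Y. Eliashberg, \textsl{Classification of overtwisted contact
structures on $3$-manifolds}, Invent. Math. \textbf{98} (1989) 623--637.
\bibitem{E2} Y. Eliashberg, \textsl{Contact $3$-manifolds twenty years since
J. Martinet's work}, Ann. Inst. Fourier \textbf{42} (1992) 165--192.
\bibitem{Et} J. Etnyre, \textsl{Planar open book decompositions and contact
structures}, Int. Math. Res. Not. \textbf{2004} (2004) 4255--4267.
\bibitem{EO} J. Etnyre, B. Ozbagci, \textsl{Invariants of contact structures from
open books}, Trans. Amer. Math. Soc. \textbf{360} (2008) 3133--3151.
\bibitem{GGP} P. Ghiggini, M. Golla, O. Plamenevskaya, \textsl{Surface
singularities and planar contact structures}, Ann. Inst. Fourier \textbf{70}
(2020), arXiv:1708.04108.
\bibitem{G} E. Giroux, \textsl{G\'eom\'etrie de contact: de la dimension trois
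vers les dimensions sup\'erieures}, Proc. ICM (Beijing, 2002), Vol. II, 405--414.
\bibitem{GS} R. Gompf, A. Stipsicz, \textsl{$4$-manifolds and Kirby calculus},
Graduate Studies in Mathematics 20, Amer. Math. Soc., 1999.
\bibitem{GA} F. Gonz\'alez-Acu\~na, \textsl{Dehn's construction on knots}, Bol.
Soc. Mat. Mexicana \textbf{15} (1970) 58--79.
\bibitem{HKM} K. Honda, W. Kazez, G. Mati\'c, \textsl{Right-veering
diffeomorphisms of compact surfaces with boundary}, Invent. Math. \textbf{169}
(2007) 427--449.
\bibitem{L} Y. Lekili, \textsl{Planar open books with four binding components},
Algebr. Geom. Topol. \textbf{11} (2011) 909--928, arXiv:1008.3529.
\bibitem{NR} W. Neumann, L. Rudolph, \textsl{Difference index of vectorfields and
the enhanced Milnor number}, Topology \textbf{29} (1990) 83--100.
\bibitem{PV} O. Plamenevskaya, J. Van Horn-Morris, \textsl{Planar open books,
monodromy factorizations and symplectic fillings}, Geom. Topol. \textbf{14}
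(2010) 2077--2101.
\bibitem{Ro} C. Rogers, \textsl{The genus zero, $3$-component fibered links in
$S^3$}, arXiv:2006.01341.
\bibitem{Ru} L. Rudolph, \textsl{Isolated critical points of mappings from
$\mathbf R^4$ to $\mathbf R^2$ and a natural splitting of the Milnor number of a
classical fibered link, I}, Comment. Math. Helv. \textbf{62} (1987) 630--645.
\bibitem{St} J. Stallings, \textsl{Constructions of fibred knots and links},
Proc. Sympos. Pure Math. \textbf{32}, Part 2, Amer. Math. Soc. (1978) 55--60.
\bibitem{TW} W. Thurston, H. Winkelnkemper, \textsl{On the existence of contact
forms}, Proc. Amer. Math. Soc. \textbf{52} (1975) 345--347.
\end{thebibliography}
\end{document}
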